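# Complete one-loop collinear matching of gluon transverse momentum distributions at twist three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the complete one-loop term of order $b$ in the small-$b$ expansion of the Weizsäcker-Williams gluon correlator, including all graphs with three external partons. This gives the gluon worm-gear T distribution beyond the Wandzura-Wilczek approximation, and the next-to-leading-order matching of the gluon Sivers and transversity distributions. The gluon pretzelosity, which has no twist-3 term at tree level, acquires one at one loop: a single convolution of the summed quark and gluon Sivers moments. All logarithmic and finite terms are given in closed form.

## I. Introduction

Eight leading-power transverse momentum dependent distributions (TMDs) describe the gluons in a spin-1/2 hadron. At small transverse separation $b$ they are matched onto collinear distributions, and these relations are the perturbative input of TMD phenomenology. The three gluon TMDs with purely twist-2 leading matching are known to three loops (see Ref. [2] and references therein).

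Transversely polarized hadrons require twist-3 operators. For quarks, the Sivers, Boer-Mulders and worm-gear functions are known at one loop [3,4], and the Sivers function has recently reached two loops [5].

For gluons, Alvaro, Kato, Pasquini, Pisano and Rodini [1] obtained the tree-level matching up to twist three. At one loop they found the Wandzura-Wilczek part of the worm-gear T distribution and left the three-parton graphs open. Ref. [5] quotes that work for a one-loop gluon Sivers coefficient, but the versions available to us give the T-odd distributions at tree level only.

Some pieces of the missing calculation are known. The logarithms of the T-odd distributions follow from the twist-3 evolution kernels [6], whose gluonic-pole limit was also studied in Refs. [7]. Boer, Echevarria, Mulders and Zhou [8] gave the large-$k_T$ tails of the three T-odd gluon TMDs in the quark channel, without the function $\Delta T$, and the small-$x$ limit of the gluon channel. To our knowledge the finite twist-3 coefficients have not been computed, nor has the three-parton part of the worm-gear matching.

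Here we compute all of them. We keep the full term of order $a_s|b|$, with $a_s=\alpha_s/4\pi$, for massless quarks. Hadron mass corrections and twist-4 operators are suppressed by further powers of $b$ and are dropped.

Section II collects the definitions and Sec. III the tree-level relations. Section IV contains the one-loop method and results, and Sec. V our conclusions. The amplitudes are derived in App. A and integrated in App. B. Checks are collected in App. C.

## II. Definitions

We set $P^+=1$. Transverse indices are Euclidean, $(ab)=a_ib_i$, $\epsilon^{12}=1$ and $u^i=\epsilon^{ij}S_T^j$. The sign $\eta$ is $+1$ for past-pointing and $-1$ for future-pointing gauge links.

### A. Definition of transverse distributions

The correlator, with the adjoint staple $\mathcal W$, is

$$G^{ij}(x,b)=\frac1x\int\frac{d\lambda}{2\pi}e^{-ix\lambda}\langle P,S|F^{i+}(\lambda n+b)\,\mathcal W\,F^{j+}(0)|P,S\rangle .\tag{1}$$

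Twist-3 operators carry an odd number of transverse indices, so they contribute only to the part proportional to $S_T$. We write this part as

$$2G^{ij}=M\Big[-E_{ij}\,g+i\Big(U_{ij}\,f+\tfrac12H_{ij}\,h+\tfrac12Y_{ij}\,t\Big)\Big],\tag{2}$$

$$\begin{aligned}E_{ij}&=b_iu_j-b_ju_i, & U_{ij}&=\delta_{ij}(bu),\\ H_{ij}&=b_iu_j+b_ju_i-U_{ij}, & Y_{ij}&=4b_ib_j(bu)/b^2-2U_{ij}-H_{ij}.\end{aligned}$$

In the parametrization of Ref. [1],

$$f_{1T}^{\perp g}=f,\qquad g_{1T}^g=-g,\qquad h_{1T}^g=h+t,\qquad h_{1T}^{\perp g}=\frac{12\,t}{M^2b^2},\tag{3}$$

with $b^2>0$.

### B. Definition of collinear distributions

Fields on the light ray are expanded as $\phi(\lambda n)=\int dy\,e^{-iy\lambda}\phi(y)$. In matrix elements we omit the straight links and the factor $\delta(x_1+x_2+x_3)$. The three-gluon correlator is

$$\langle ig_sf^{abc}F_a^{l+}(x_1)F_b^{m+}(x_2)F_c^{n+}(x_3)\rangle=M\big[\delta_{mn}u_lN_1+\delta_{ln}u_mN_2+\delta_{lm}u_nN_3\big].\tag{4}$$

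By Bose symmetry it contains a single function:

$$N_1+N_3=\mathcal F(x_1,x_2,x_3),\quad N_1+N_2=\mathcal F(x_2,x_3,x_1),\quad N_2+N_3=\mathcal F(x_3,x_1,x_2).$$

In terms of the functions of Refs. [3,4], $\mathcal F=Y_+-G_+/2$.

Let $\chi$ be the good quark component, with $\chi^\dagger\chi=\bar q\gamma^+q$. The transverse Dirac matrices obey $\sigma_i\sigma_j=\delta_{ij}+\sigma_{ij}$, with $\sigma_{ij}$ antisymmetric, and $\hat a=\sigma_ia_i$. With $\mathbb F_i=ig_sF^{+i}$ we define

$$\langle\chi^\dagger(x_1)\mathbb F_l(x_2)\chi(x_3)\rangle=2iMu_lT,\qquad\langle\chi^\dagger(x_1)\sigma_{lm}\mathbb F_m(x_2)\chi(x_3)\rangle=2iMu_l\Delta T.\tag{5}$$

From now on $T$ and $\Delta T$ denote the C-even sums $\sum_q[T(x_1,x_2,x_3)+T(x_3,x_2,x_1)]$ and $\sum_q[\Delta T(x_1,x_2,x_3)-\Delta T(x_3,x_2,x_1)]$.

All these functions are real. Under $(x_1,x_2,x_3)\to(-x_3,-x_2,-x_1)$, $\mathcal F$ and $T$ are even and $\Delta T$ is odd. Under $x_1\leftrightarrow x_3$, $T$ is even while $\mathcal F$ and $\Delta T$ are odd.

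We use $\xi=x/z$, $\bar z=1-z$ and $r+s=1$. For $\Phi=\mathcal F,T,\Delta T$ we abbreviate

$$\Phi_r=\Phi(-\xi,r\xi,s\xi),\qquad\Phi_s=\Phi(r\xi,s\xi,-\xi),\qquad\Phi_\xi=\Phi(s\xi,-\xi,r\xi).\tag{6}$$

## III. Tree-level matching relations

We choose the gauge $A^+=0$ with $A^i(-\eta\infty\,n)=0$. All links are then trivial, and $\mathcal A_i=g_sA^i$ is given by $\mathcal A_i(y)=\mathbb F_i(y)/(y+i0\eta)$.

The term of Eq. (1) linear in $b$ is a light-ray operator with one transverse derivative. We call its components $g_0,f_0,h_0$, while $t_0=0$. Writing the derivative as a covariant one minus $\mathcal A_i$ isolates the $\eta$-odd part, which comes from $-i\pi\eta\,\delta(y)$:

$$f_0(x)=-\frac{2\pi\eta}{x}\mathcal F(0,x,-x),\qquad h_0(x)=-\frac{2\pi\eta}{x}\mathcal F(-x,0,x).\tag{7}$$

This agrees with Ref. [1].

The quark counterparts $f_q$ and $g_q$, summed over quarks and antiquarks, are defined by the linear term

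$$\frac12\int\frac{d\lambda}{2\pi}e^{-ix\lambda}\langle\chi^\dagger(\lambda n+b)\,\mathcal W\sigma_i\sigma_j\chi(0)\rangle\to M(iU_{ij}f_q-E_{ij}g_q).$$

In particular $f_q(x)=\pi\eta\,T(-x,0,x)$.

The twist-2 part of $g_0$ is $x\int_x^1dy\,\Delta f_g(y)/y$, and similarly for $g_q$. Their twist-3 parts are given in Refs. [1,4,9]. We do not need this decomposition, and we keep $g_0$ and $g_q$ as renormalized collinear distributions in their own right.

## IV. One-loop matching relations

### A. Background fields in light-cone gauge

As in Refs. [3,4], we split the fields into a collinear background and hard modes $a$, $\psi$ with transverse momentum $k\sim1/|b|$. We keep the light-cone gauge for both, with the pole prescription dictated by the boundary condition [10]. Light-cone gauge was used for the analogous quark problem in Ref. [11].

The operator (1) is then bilinear in the fields. Self-energy and tadpole graphs are scaleless, so the one-loop term is the hard gluon propagator in the background.

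Let $K=i\partial^+$, $\mathcal P_i=p_i+\mathcal A_i$ and $\Pi_i=\mathcal P_i-2K^{-1}\mathbb F_i$. In $\Pi_i$, and when it acts on a current, $K^{-1}$ means $1/(K+i\eta\delta)$, where $\delta\to0$ is the rapidity regulator. We expand the QCD action to second order in the hard fields and eliminate $a^-$ and the bad quark components:

$$\begin{aligned}\mathcal L={}&\tfrac12a_i\big[(2Kp^--p^2)\delta_{ij}-V_{ij}\big]a_j+\psi^\dagger\Big[p^-+\mathcal A^--\hat{\mathcal P}\frac1{2K}\hat{\mathcal P}\Big]\psi+g_s(\Pi_ia_i)^\dagger K^{-1}j\\&-\frac{g_s}2\Big[\psi^\dagger\big(\hat aK^{-1}\hat{\mathcal P}+\hat{\mathcal P}K^{-1}\hat a\big)\chi+\text{h.c.}\Big]-\frac{g_s^2}2\chi^\dagger\hat aK^{-1}\hat a\chi ,\end{aligned}\tag{8}$$

$$V_{ij}=\big(\mathcal P^2-p^2-\{K,\mathcal A^-\}\big)\delta_{ij}+2[\mathcal P_i,\mathcal P_j]+\Pi_i^\dagger\Pi_j-\mathcal P_i\mathcal P_j .\tag{9}$$

Here $p^2$ and $\mathcal P^2$ are transverse squares and $j^a=\psi^\dagger t^a\chi+\chi^\dagger t^a\psi$. The background obeys

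$$y^2\mathcal A^-=[\mathcal P_i,\mathbb F_i]-g_s^2T^a\chi^\dagger t^a\chi .$$

A term quadratic in $j$ is omitted because it contributes to Eq. (1) only with four background quark fields.

We integrate over $k^-$ by residues. The two propagators attached to the operator have plus momentum $x>0$, so their poles lie in the lower half-plane. Closing the contour upward puts on shell an internal line of plus momentum $-\bar z\xi$. Each outer propagator then equals $-\bar z/k^2$. In $D=2-2\epsilon$ transverse dimensions,

$$G^{ij}_{\text{1-loop}}=\frac x{2\pi}\int_x^1d\xi\int\frac{d^Dk}{(2\pi)^D}e^{-i(kb)}\frac{\bar z^2}{k^4}\left[\frac{\langle\mathcal M_i^\dagger\mathcal M_j\rangle_{\text{gluon cut}}}{2\bar z\xi}+\langle\mathcal M_i^\dagger\mathcal M_j\rangle_{\text{quark cut}}\right].\tag{10}$$

$\mathcal M_j$ is the tree amplitude for background partons of total momentum $\xi$ to produce the measured gluon $(z\xi,k)$ and the cut parton $(\bar z\xi,-k)$. Its vertices are those of $-\mathcal L$.

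A residue also contains a pole $1/y$ when a background parton of momentum $y$ is attached next to the cut. This pole cancels between the two neighboring cuts, so any prescription common to both is allowed. We choose $1/(y+i0\eta)$.

At order $b$ there are two kinds of terms. Either each amplitude has one background parton and we expand to first order in its transverse momentum, or one of the amplitudes has two background partons.

### B. Two-parton terms

In units of $\xi$, the one-parton amplitudes are $-2v_{jl}(\mathcal A)$ and $-g_st^aw_j\chi/(2\bar z)$, where $l$ is the index of the cut gluon and

$$v_{jl}(\alpha)=\frac{k_j\alpha_l}z+\frac{k_l\alpha_j}{\bar z}-(k\alpha)\delta_{jl},\qquad w_j=\hat k\sigma_j+\frac{2\bar z}zk_j .\tag{11}$$

If the parton has transverse momentum $p$, the vertices and denominators depend only on $k-zp$. This gives the phase $e^{-iz(bp)}$ found in Ref. [1]. At order $b$, the result is $z$ times the twist-2 kernel acting on the tree-level operators.

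Let $\Gamma_\epsilon=\Gamma(-\epsilon)(\pi\mu^2b^2)^\epsilon$. The Fourier transform replaces $k_lk_m/k^4$ by $\frac{\Gamma_\epsilon}{4\pi}(\frac12\delta_{lm}+\epsilon\,b_lb_m/b^2)$. For $X=g,f,h,t$ the two-parton term is then $a_s\Gamma_\epsilon\int\frac{dz}z\,z\,(C_Ak_X^A+C_Fk_X^F)$, with

$$\begin{aligned}k^A_g&=4\big(z/\bar z+2\bar z+2\epsilon\bar z\big)g_0, & k^F_g&=2(2-z+2\epsilon\bar z)g_q,\\ k^A_f&=4p_{gg}f_0+2\epsilon z\bar z\,h_0, & k^F_f&=2(p_{gq}-\epsilon z)f_q,\\ k^A_h&=4(z/\bar z)h_0+4\epsilon(\bar z/z)f_0, & k^F_h&=4\epsilon(\bar z/z)f_q .\end{aligned}\tag{12}$$

The kernels $k_t^{A,F}$ are the $O(\epsilon)$ parts of $k_h^{A,F}$. The distributions are evaluated at $\xi$, and

$$p_{gg}=\frac z{\bar z}+\frac{\bar z}z+z\bar z,\qquad p_{gq}=\frac{1+\bar z^2}z .$$

### C. Three-parton terms

Let $\alpha$, $\beta$ and $\gamma$ be background gluon fields $\mathcal A$ with momenta $r$, $s$ and $-1$, in units of $\xi$. Define $n_{jl}=2k_jk_l/z-(z-\bar z)k^2\delta_{jl}$. The three two-parton amplitudes, derived in App. A, reduce to the following tensors.

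For two background gluons,

$$m_{jl}=\frac{2(r-s)}s(k\beta)v_{jl}(\alpha)-\frac{r-s}{2\bar z}(\alpha\beta)n_{jl}+\frac{k^2}{\bar z}\Big(2-\frac1{z-r}\Big)\alpha_j\beta_l .\tag{13}$$

For a gluon ($r$) and a quark ($s$), the color structures $C_F$ and $C_A/2$ multiply, respectively,

$$\begin{aligned}A_j&=\frac{k^2}2\sigma_j\hat\alpha-\frac{(k\alpha)}rw_j+\frac{k_j}z\hat k\hat\alpha,\\ B_j&=\frac1{rs}\Big[(k\alpha)w_j-\frac rzk_j\hat k\hat\alpha-\frac{r\,k^2\alpha_j}{z-r}\Big].\end{aligned}\tag{14}$$

For a pair $\chi(r)$, $\chi^\dagger(s)$,

$$C_{jl}=\frac{d_{jl}}s+n_{jl},\qquad d_{jl}=\frac{k^2}2\sigma_l\sigma_j-\frac{\bar z}z\hat k\sigma_lk_j-k_l\hat k\sigma_j .\tag{15}$$

Each denominator $r$, $s$ and $z-r$ carries $+i0\eta$.

For a cubic polynomial $Q(k)$ we define $[\![Q]\!]$ by

$$\int\frac{d^Dk}{(2\pi)^D}e^{-i(kb)}\frac{Q}{k^6}=-\frac{i\Gamma_\epsilon}{8\pi}[\![Q]\!].$$

Inside $[\![\,\cdot\,]\!]$, three gluon fields are replaced by the square bracket of Eq. (4). In the quark terms we replace $\alpha_n\to u_nT$ and $\sigma_{lm}\alpha_n\to(\delta_{mn}u_l-\delta_{ln}u_m)\Delta T$, and likewise for $\gamma$.

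Using $\mathrm{tr}\,T^aT^bT^c=\frac i2C_Af^{abc}$, Eq. (10) becomes $a_sM\Gamma_\epsilon\int\frac{d\xi}\xi\int dr\,\kappa_{ij}+\text{h.c.}$, with

$$\kappa_{ij}=\frac{C_Az\bar z^2}{\xi rs}[\![v_{il}(\gamma)m_{jl}]\!]-\frac{z\bar z}r\Big[\!\Big[w_i^\dagger\Big(C_FA_j+\frac{C_A}2B_j\Big)\Big]\!\Big]-C_Az\bar z\,[\![v_{il}(\gamma)C_{jl}]\!].\tag{16}$$

The second term contains $T_r,\Delta T_r$ and the third $T_\xi,\Delta T_\xi$. The conjugate term is obtained by $i\leftrightarrow j$, $b\to-b$ and complex conjugation. Writing $\kappa=\frac12(\kappa_gE+\kappa_fU+\kappa_hH+\kappa_tY)$, we get

$$(\delta g,\delta f,\delta h,\delta t)=a_s\Gamma_\epsilon\int_x^1\frac{dz}z\int_{-\infty}^{\infty}dr\,\big(-2\,\mathrm{Re}\,\kappa_g,\ 2\,\mathrm{Im}\,\kappa_f,\ 4\,\mathrm{Im}\,\kappa_h,\ 4\,\mathrm{Im}\,\kappa_t\big).\tag{17}$$

Thus one set of amplitudes gives all four distributions. The principal values give the T-even one and the residues give the T-odd ones.

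Equation (17) has no rapidity divergence. The prefactors in Eq. (16) cancel all powers of $1/\bar z$. As $z\to1$, the poles at $r=z$ and $r=1$ merge on the same side of the real axis, so the contour is not pinched. This remains true at finite $\delta$, where the regulated $1/\bar z$ factors leave only bounded ratios that tend to one.

### D. One-loop results

The only rapidity divergence is the $1/\bar z$ term of Eq. (12). It multiplies the tree-level operator exactly as it does at twist two. The soft factor and the ultraviolet counterterm therefore act as in the unpolarized case [12], where the one-loop gluon coefficient is

$$C_A\Big[-4L_b\,p_{gg}-\delta(\bar z)\Big(L_b^2-2L_bl_\zeta+\frac{\pi^2}6\Big)\Big].$$

Here $1/\bar z$ is a plus distribution, $L_b=\ln(\mu^2b^2e^{2\gamma_E}/4)$ and $l_\zeta=\ln(\mu^2/\zeta)$.

The remaining pole, from $\Gamma_\epsilon\to-1/\epsilon-L_b$, renormalizes the tree-level operators. We use the following $\overline{\rm MS}$ scheme:

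- For $f_0$, the trace over $i,j$ is taken in $D$ dimensions.
- For $g_0$ and $h_0$, the indices $i,j$ lie in the physical plane.
- Counterterms are pure poles times $O(D)$-covariant operators with $\epsilon$-independent coefficients.

Neither $\gamma_5$ nor $\epsilon^{ij}$ is needed before subtraction. Equation (12) shows that at twist two this scheme gives the standard unpolarized and helicity coefficients, as quoted in Ref. [1].

Evaluating Eq. (17) as in App. B, we obtain for $X=g,f,h,t$ and $x>0$

$$\boxed{X(x,b;\mu,\zeta)=\Big[1-a_sC_A\Big(L_b^2-2L_bl_\zeta+\frac{\pi^2}6\Big)\Big]X_0(x)-a_s\int_x^1\frac{dz}z\big(L_bP_X+R_X\big)}\tag{18}$$

In the kernels below, one-variable distributions are evaluated at $\xi=x/z$ and every $1/\bar z$ is a plus distribution.

**Worm-gear T.**

$$\begin{aligned}P_g={}&4C_Az\Big(\frac z{\bar z}+2\bar z\Big)g_0+2C_Fz(2-z)g_q\\&-\frac{2C_A}\xi\,\mathrm{PV}\!\!\int\frac{dr}{rs}\Big[\frac{2(r-s)}s(z+2\bar z^2)(\mathcal F_\xi-\mathcal F_r)+\frac{r-s}2(1+4z\bar z)(\mathcal F_r+\mathcal F_s)\\&\hspace{7em}+\Big(2-\frac1{z-r}\Big)(\mathcal F_\xi+\bar z^2\mathcal F_s-z^2\mathcal F_r)\Big]\\&+C_F\,\mathrm{PV}\!\!\int\frac{dr}r\Big[\frac{4\bar z(1+\bar z)}r\Delta T_r-2z\bar z(T_r+\Delta T_r)\Big]\\&+C_A\bar z\,\mathrm{PV}\!\!\int\frac{dr}{rs}\Big[T_r+\Delta T_r-\frac{2(1+\bar z)}r\Delta T_r-\frac{(1+\bar z)T_r-z\Delta T_r}{z-r}\Big]\\&+C_A\,\mathrm{PV}\!\!\int dr\Big[\frac{(1+2\bar z)T_\xi+(1+2\bar z^2)\Delta T_\xi}s-2(1+4z\bar z)T_\xi\Big],\end{aligned}\tag{19}$$

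$$\begin{aligned}R_g={}&8C_Az\bar z\,g_0+4C_Fz\bar z\,g_q\\&+\bar z^2\,\mathrm{PV}\!\!\int dr\Big[-\frac{4C_A(r-s)}{\xi rs^2}(\mathcal F_\xi-\mathcal F_r)+\Big(4C_F-\frac{2C_A}s\Big)\frac{\Delta T_r}{r^2}+\frac{2C_A}s\Delta T_\xi\Big].\end{aligned}\tag{20}$$

All poles in these integrals are simple, because $\mathcal F_\xi-\mathcal F_r$ vanishes at $s=0$ and $\Delta T_r$ vanishes at $r=0$.

**Sivers.**

$$\begin{aligned}P_f={}&2C_A\big[p_{gg}-\delta(\bar z)\big]f_0+C_Ap_{gq}f_q\\&+\pi\eta\,C_A\Big[\frac{2(\mathcal F_\xi+z^2\mathcal F_r+\bar z^2\mathcal F_s)}{x\bar z}-\frac{2-z}zT_r+\Delta T_r\Big]_{r=z},\\ R_f={}&C_A\big(z\bar z\,h_0-z\,f_q\big).\end{aligned}\tag{21}$$

**Transversity and pretzelosity.**

$$\begin{aligned}P_h={}&2C_A\Big[\frac z{\bar z}-\delta(\bar z)\Big]h_0+2\pi\eta\,C_A\Big[\frac{2(\mathcal F_s+\bar z^2\mathcal F_\xi)}{x\bar z}-\frac{2-z}zT_r-\Delta T_r\Big]_{r=z},\\ P_t={}&0,\qquad R_h=R_t=2C_A\frac{\bar z}z\,(f_0+f_q).\end{aligned}\tag{22}$$

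We now comment on these results.

The pole in $\epsilon$ gives the evolution equations

$$\frac{dX_0}{d\ln\mu^2}=a_s\Big[\beta_0X_0+\int_x^1\frac{dz}zP_X\Big],\qquad\beta_0=\frac{11}3C_A-\frac23n_f .$$

If the three-parton terms of Eqs. (19) and (20) are dropped and the twist-2 parts of $g_0,g_q$ are inserted, we recover the one-loop result of Ref. [1], with one exception. The quark channel is printed there with the opposite relative sign. The phase argument of Sec. IV B requires the same relative sign as in the helicity TMD, which is what we find.

At $L_b=0$ the T-odd distributions depend only on the diagonal functions $f_0$, $h_0$ and $f_q$, and $C_F$ drops out. The Sivers function receives a finite correction from the transversity moment $h_0$, and conversely.

The pretzelosity is

$$h_{1T}^{\perp g}(x,b)=-\frac{24\,a_sC_A}{M^2b^2}\int_x^1d\xi\Big(\frac1x-\frac1\xi\Big)\big[f_0(\xi)+f_q(\xi)\big].\tag{23}$$

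The twist-4 onset found in Ref. [1] is therefore a property of the tree level only. The same happens one twist lower for $h_1^{\perp g}$. The Burkardt sum rule [13], $\int_0^1(f_0+f_q)\,d\xi=0$, removes the leading $1/x$ behavior of Eq. (23), as observed for the small-$x$ tail in Ref. [8].

| Distribution | Order in Ref. [1] | This work | Collinear input |
|---|---|---|---|
| $g_{1T}^g$ | NLO at twist 2, LO at twist 3 | NLO at both twists | $g_0,g_q,\mathcal F,T,\Delta T$ |
| $f_{1T}^{\perp g}$ | LO | NLO | $\mathcal F,T,\Delta T$ |
| $h_{1T}^g$ | LO | NLO | $\mathcal F,T,\Delta T$ |
| $h_{1T}^{\perp g}$ | zero at twist 3 (tree level) | twist 3, order $a_s$ | $f_0+f_q$ |

## V. Conclusions

Equations (18)–(22) give the complete one-loop twist-3 matching of the Weizsäcker-Williams gluon correlator. They supply the three-parton terms left open in Ref. [1] and bring the gluon TMDs of a transversely polarized hadron to the accuracy reached for quarks in Ref. [4]. The calculation requires only the three tree amplitudes (13)–(15).

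We have not treated dipole-type links or mass corrections to the twist-3 terms. The worm-gear result is expressed through $g_0$ in the scheme of Sec. IV D. Eliminating $g_0$ in favor of three-parton distributions defined with another treatment of evanescent operators can require a finite renormalization, which we have not computed.

## Appendix A: Two-parton amplitudes

We set $\xi=1$. The exchanged plus momentum is $\ell=z-r=s-\bar z$, and in denominators it carries $+i\eta\delta$.

**Two gluons.** A hard gluon whose plus momentum changes from $y$ to $y'$ has, from Eq. (9), the vertex

$$V^{(1)}_{jl}(\alpha)=2\big[(k\alpha)\delta_{jl}+(y'-y)(\alpha_jk_l/y-k_j\alpha_l/y')\big].$$

Along the chain $-\bar z\to\ell\to z$ the intermediate propagator is $-\bar z/(sk^2)$. The product of the two vertices is

$$\begin{aligned}\tfrac14\big[V^{(1)}(\alpha)V^{(1)}(\beta)\big]_{jl}={}&(k\alpha)(k\beta)\delta_{jl}-s(k\alpha)\Big(\frac{\beta_jk_l}{\bar z}+\frac{k_j\beta_l}z\Big)-r(k\beta)\Big(\frac{\alpha_jk_l}{\bar z}+\frac{k_j\alpha_l}z\Big)\\&+\frac{rs}{z\bar z}(\alpha\beta)k_jk_l-\frac{rs}{|\ell|^2}k^2\alpha_j\beta_l .\end{aligned}$$

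The two-gluon part of Eq. (9), including $\mathcal A^-=(s-r)(\alpha\beta)$, is

$$V^{(2)}_{jl}=2(zr+\bar zs)(\alpha\beta)\delta_{jl}-2\alpha_l\beta_j+\Big(2+\frac{2r}{\ell^*}-\frac{2s}\ell-\frac{4rs}{|\ell|^2}\Big)\alpha_j\beta_l .$$

In $\mathcal M=V^{(2)}-\frac{\bar z}{sk^2}V^{(1)}V^{(1)}$ the poles in $\ell^*$ cancel, because $2(s-\bar z)/|\ell|^2=1/\ell+1/\ell^*$. Hence

$$\begin{aligned}\frac{k^2}{2\bar z}\mathcal M_{jl}={}&2(k\alpha)v_{jl}(\beta)+\frac{2r}s(k\beta)v_{jl}(\alpha)-\frac{2r}{z\bar z}(\alpha\beta)k_jk_l\\&+\frac{k^2}{\bar z}\Big[(zr+\bar zs)(\alpha\beta)\delta_{jl}-\alpha_l\beta_j+\Big(1-\frac1\ell\Big)\alpha_j\beta_l\Big].\end{aligned}$$

The color trace is odd under $(\alpha,r)\leftrightarrow(\beta,s)$. Applying this exchange to the terms without poles gives Eq. (13).

**Gluon and quark.** The vertex for a quark going from $(y,p)$ to $(y',p')$ is

$$g_st^a\Big[\frac{\sigma_j\hat p}{2y}+\frac{\hat p'\sigma_j}{2y'}-\frac{(p'-p)_j}{y'-y}\Big].$$

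Let $a$ be the color of the measured gluon and $b$ that of $\alpha$. Set $c_1=t^at^b$, $c_2=t^bt^a$ and $c_3=c_1-c_2$. The four contributions to $\mathcal M_j/g_s$ are:

- Instantaneous quark: $\ \dfrac{c_1}2\sigma_j\hat\alpha+\dfrac{c_2\,\hat\alpha\sigma_j}{2(\bar z-r)}$.
- Quark exchange: $\ -\dfrac{c_2}{k^2}\Big[\dfrac{(k\alpha)}rw_j-\dfrac{k_j}z\hat k\hat\alpha\Big]-\dfrac{c_2\,\hat\alpha\sigma_j}{2(\bar z-r)}$.
- Gluon exchange: $\ \dfrac{c_3}{sk^2}\Big[(k\alpha)w_j-\dfrac rzk_j\hat k\hat\alpha+\dfrac r{\ell^*}\Big(1+\dfrac{2\bar z}\ell\Big)k^2\alpha_j\Big]$.
- Instantaneous gluon: $\ -c_3\Big(1+\dfrac{2r}{\ell^*}\Big)\dfrac{\alpha_j}\ell$.

The terms proportional to $\alpha_j$ add up to $-c_3\alpha_j/(s\ell)$. With $t^ac_1=C_Ft^b$ and $t^ac_3=\frac12C_At^b$, the sum gives

$$t^a\mathcal M_j=\frac{g_s}{k^2}\Big(C_FA_j+\frac{C_A}2B_j\Big)\chi .$$

The antiquark cut is the charge conjugate. It is included through the C-even sums of Sec. II B.

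**Quark pair.** Let $c$ be the color of the cut gluon and $y=\bar z-s$. The graph with the measured gluon next to $\chi$, together with its instantaneous partner, is $g_s^2t^ct^a$ times

$$-\frac{2\bar zy}{sk^2}\Big[\frac{\sigma_l\hat k}{2y}-\frac{k_l}{\bar z}\Big]\Big[\frac{\hat k\sigma_j}{2y}+\frac{k_j}z\Big]+\frac{\sigma_l\sigma_j}{2y}=-\frac1{k^2}\Big[\frac{d_{jl}}s+\frac{2k_jk_l}z\Big].$$

The quark current in $\mathcal A^-$ adds $g_s^2(z-\bar z)\delta_{jl}[t^c,t^a]$. Altogether,

$$\mathcal M_{jl}=-\frac{g_s^2}{k^2}\chi^\dagger t^ct^aC_{jl}\chi+\text{charge conjugate}.$$

The color sum is $(T^b)_{ca}t^ct^a=\frac12C_At^b$.

## Appendix B: Transverse integrals and poles

### 1. Projections

Differentiating the scalar integral of $1/k^6$ three times gives

$$[\![k_lk_mk_n]\!]=\tfrac14(\delta_{lm}b_n+\delta_{mn}b_l+\delta_{nl}b_m)+\frac\epsilon2\frac{b_lb_mb_n}{b^2},\qquad[\![k^2k_l]\!]=b_l .$$

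A term without an explicit factor $k^2$ is therefore evaluated at $k=b$ and divided by $b^2$. Its first angular harmonic is then multiplied by $1+\epsilon/2$, and its third by $\epsilon/2$. For $f$, the trace is taken first.

We use $b_iu_j=\frac12(E+U+H)_{ij}$, $\ b_ib_j(bu)/b^2=\frac14(2U+H+Y)_{ij}$, and

$$\begin{aligned}v_{jl}(\alpha)v_{il}(\gamma)={}&\frac{k_ik_j(\alpha\gamma)}{z^2}+\frac{k^2\gamma_i\alpha_j}{\bar z^2}+(k\alpha)(k\gamma)\delta_{ij}\\&+\frac{(k\gamma)(k_i\alpha_j-k_j\alpha_i)-(k\alpha)(k_i\gamma_j-k_j\gamma_i)}z,\\ w_i^\dagger w_j={}&k^2\sigma_i\sigma_j+\frac{4\bar z}{z^2}k_ik_j+\frac{2\bar z}z(\sigma_{il}k_j-\sigma_{jl}k_i)k_l .\end{aligned}$$

The tables list the coefficients of $E/2$, $U/2$ and $H/2$, labeled $g$, $f$ and $h$. The coefficient $t$ of $Y/2$ is always the $O(\epsilon)$ part of the $h$ entry.

For three gluons, the three terms of Eq. (13) give

$$z\bar z^2[\![v_{il}m_{jl}]\!]=\frac{2(r-s)}sZ_1-(r-s)Z_2+\Big(2-\frac1{z-r}\Big)Z_3 .$$

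| | $Z_1$ | $Z_2/(\mathcal F_r+\mathcal F_s)$ | $Z_3$ |
|---|---|---|---|
| $g$ | $[z+(2+\epsilon)\bar z^2](\mathcal F_\xi-\mathcal F_r)$ | $-\frac12-2z\bar z$ | $\mathcal F_\xi+\bar z^2\mathcal F_s-z^2\mathcal F_r$ |
| $f$ | $(z+\frac{\bar z^2}z)(\mathcal F_r+\mathcal F_\xi)+(1-\frac\epsilon2)z\bar z^2(\mathcal F_r+\mathcal F_s+\mathcal F_\xi)$ | $\frac12+\bar z+\frac{\bar z^2}z+(1-\epsilon)z\bar z(z-\bar z)$ | $\mathcal F_\xi+\bar z^2\mathcal F_s+z^2\mathcal F_r$ |
| $h$ | $z\mathcal F_s+(2+\epsilon)\frac{\bar z^2}{4z}(\mathcal F_r+\mathcal F_\xi)$ | $\frac12+\bar z+(2+\epsilon)\frac{\bar z^2}{4z}$ | $\mathcal F_s+\bar z^2\mathcal F_\xi$ |

For quarks we need the following structures, where $T_+=T+\Delta T$.

| | $g$ | $f$ | $h$ |
|---|---|---|---|
| $Q_1=[\![(k\alpha)w_i^\dagger w_j]\!]$ | $-\frac2z(1+\bar z+\epsilon\bar z)\Delta T$ | $2(\frac{1+\bar z^2}{z^2}-\epsilon)T$ | $(2+\epsilon)\frac{\bar z}{z^2}T$ |
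| $Q_2=[\![k_jw_i^\dagger\hat k\hat\alpha]\!]$ | $-T_+$ | $\frac{1+\bar z}zT_+$ | $\frac{2+\epsilon\bar z}{2z}T_+$ |
| $Q_3=[\![k^2w_i^\dagger\sigma_j\hat\alpha]\!]$ | $\frac{2\bar z}zT_+$ | $2(\frac{\bar z}z+\epsilon)T_+$ | $\frac2zT_+$ |
| $Q_4=[\![k^2w_i^\dagger\alpha_j]\!]$ | $\frac{1+\bar z}zT-\Delta T$ | $\frac{1+\bar z}zT-\Delta T$ | $\frac{1+\bar z}zT+\Delta T$ |
| $Q_5=[\![v_{il}d_{jl}]\!]$ | $\frac{(1+2\bar z)T+(1+2\bar z^2+2\epsilon\bar z^2)\Delta T}{2z\bar z}$ | $-(\frac1{2z\bar z}+\frac{\bar z}{z^2})T_+-(1-\epsilon)T$ | $\frac{(z-\bar z)\Delta T-T}{2z\bar z}-\frac{(2+\epsilon)\bar z}{4z^2}T_+$ |

In these terms,

$$[\![w_i^\dagger A_j]\!]=\frac{Q_3}2-\frac{Q_1}r+\frac{Q_2}z,\qquad[\![w_i^\dagger B_j]\!]=\frac1{rs}\Big[Q_1-\frac rzQ_2-\frac{rQ_4}{z-r}\Big].$$

The term $[\![v_{il}n_{jl}]\!]$ has no pole in $r$, so only its $g$ component, $-(1+4z\bar z)T/(z\bar z)$, is needed.

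Inserting the $g$ entries in Eq. (17) and adding the two-parton term gives $a_s\Gamma_\epsilon\int\frac{dz}z(P_g+\epsilon R_g)$. This establishes Eqs. (19) and (20).

### 2. T-odd terms

The imaginary parts follow from $\mathrm{Im}\,(y+i0\eta)^{-1}=-\pi\eta\,\delta(y)$ and its derivative.

*Double poles.* The double pole in $s$ multiplies only $\phi=\mathcal F_s$ and $\phi=\mathcal F_r+\mathcal F_\xi$. Both are invariant under $(\xi,s\xi)\to(\xi-s\xi,-s\xi)$, so $\partial_s\phi=-\frac12\xi\partial_\xi\phi$ at $s=0$. Integration by parts gives

$$\int_x^1\frac{dz}z\,\omega(z)\,\partial_s\phi=\frac12\int_x^1\frac{dz}z\big[\omega(1)\delta(\bar z)-z\omega'(z)\big]\phi .\tag{B1}$$

In the gluon channel $\omega$ includes the factor $1/\xi=z/x$. The same formula holds for $T_r$ at $r=0$.

*Soft poles, gluon channel.* By Eq. (7), the triple $-\frac{2\pi\eta}\xi(\mathcal F_r,\mathcal F_s,\mathcal F_\xi)$ equals $(h_0,f_0,f_0)$ at $r=0$ and $-(f_0,h_0,f_0)$ at $s=0$. The simple residues are

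$$\big[-2Z_1+Z_2+(2-\tfrac1z)Z_3\big]_{r=0}+\big[-2Z_1-Z_2+(2+\tfrac1{\bar z})Z_3\big]_{s=0},$$

and the double pole is $2Z_1/s^2$. In units of $a_sC_A\Gamma_\epsilon\int dz/z$, they contribute

$$\begin{aligned}f,\ \text{simple}:\quad&\big[(2-4z)p_{gg}-4(z-\bar z)(1-z\bar z)\big]f_0+2z\bar z(z-\bar z)\big[h_0-\epsilon(f_0+h_0)\big],\\ f,\ \text{double}:\quad&4(z-\bar z)f_0-(2-\epsilon)z\bar z(z-\bar z)(2f_0+h_0)-2\delta(\bar z)f_0,\\ h,\ \text{simple}:\quad&4\bar zf_0-2(z/\bar z)h_0+2\epsilon(\bar z^2/z)f_0,\\ h,\ \text{double}:\quad&4zh_0-2(2+\epsilon)\bar zf_0-2\delta(\bar z)h_0 .\end{aligned}$$

For each of $X=f,h,t$ the sum is $(\frac12-z)k_X^A-2\delta(\bar z)X_0$.

*Soft-gluon pole, quark channel.* At $r=0$, the expression $\frac1r[\![w_i^\dagger(C_FA_j+\frac{C_A}2B_j)]\!]$ has the double pole $(\frac{C_A}2-C_F)Q_1/r^2$. Its remaining simple residue is

$$C_F\Big(\frac{Q_3}2+\frac{Q_2}z\Big)+\frac{C_A}2\Big(Q_1-\frac{Q_2+Q_4}z\Big).$$

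With $\Delta T_r=0$, $\pi\eta T_r=f_q$ and Eq. (B1), these give $(\frac{C_A}2-zC_F)k_X^F$.

*Soft-fermion poles.* At $s=0$ we have $T_\xi=T_r$ and $\Delta T_\xi=-\Delta T_r$. The total residue is proportional to $\frac12(Q_1-Q_2/z+Q_4/\bar z)+Q_5$, which vanishes for $f$, $h$ and $t$.

*Hard poles.* The pole at $r=z$ contributes

$$\pi\eta\,C_A\Big[\frac{2Z_3}{x\bar z}-Q_4\Big]_{r=z}$$

to $f$. It contributes twice this expression, with the $h$ entries, to $h$. It has no $O(\epsilon)$ part and does not contribute to $t$.

Adding the two-parton term $z(C_Ak_X^A+C_Fk_X^F)$ leaves

$$\frac{C_A}2\big(k_X^A+k_X^F\big)-2C_A\delta(\bar z)X_0+\text{hard pole}=P_X+\epsilon R_X .$$

The $1/\bar z$ singularities of the soft and hard poles cancel each other, so the plus prescription may be applied to both. This establishes Eqs. (21) and (22).

## Appendix C: Checks

These comparisons are not used in the derivation.

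**Tails.** Let $\tilde f,\tilde h,\tilde h^\perp$ be the quark-channel tails in Eqs. (3)–(5) of Ref. [8]. In our tensor basis they correspond to $(P_f,P_h,2R_t)\propto(\tilde f,\,2\tilde h-\tilde h^\perp,\,\tilde h^\perp)$. With $\Delta T$ dropped, our quark channel reproduces all three with a common normalization.

**Contact term.** The term $-2C_A\delta(\bar z)$ in $P_f$ and $P_h$ has the same coefficient as the one found for the Qiu-Sterman function in Eq. (43) of Ref. [6].

**Lowest moment of the worm-gear kernel.** Let $I=\int_0^1dx\,xg_0$ and $I_q=\int_0^1dx\,xg_q$. Let $a_g$ and $a_q$ be the $x^2$ moments of the gluon and singlet helicity distributions. With $[dx]=d^3x\,\delta(x_1+x_2+x_3)$, define

$$\tau=\frac12\int[dx]\,T,\qquad\nu=\int[dx]\frac{\mathcal F}{x_1},\qquad\nu_q=\int[dx]\frac{x_1-x_3}{4x_2}\Delta T .$$

Separating the gauge-link term and using the equations of motion gives

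$$I-\nu=\frac{a_g}3-\frac{2\tau}3,\qquad I_q-\nu_q=\frac{a_q}3-\frac\tau6 .$$

The quantity $\tau$ is the $d_2$ matrix element. The known anomalous dimensions [14] are

$$\frac{d\tau}{d\ln\mu^2}=-a_s\Big(3C_A-\frac{C_F}3+\frac{2n_f}3\Big)\tau,\qquad\frac{da_g}{d\ln\mu^2}=a_s\Big[\frac56C_Fa_q-\Big(3C_A+\frac{2n_f}3\Big)a_g\Big].$$

The $C_F$ terms of Eq. (19) contribute to $dI/d\ln\mu^2$ the amount

$$a_sC_F\Big[\frac56(I_q-\nu_q)-\frac\tau{12}\Big]=a_sC_F\Big(\frac5{18}a_q-\frac29\tau\Big).$$

This is exactly what the two anomalous dimensions require.

The pure-gluon terms, including the $C_A$ part of $\beta_0$, contribute $a_sC_A(-3I+\nu/3-\Lambda)$, where

$$\Lambda=\int[dx]\,\mathcal F\Big[\frac1{x_1}\ln\Big|\frac{x_3}{x_1}\Big|+\frac{x_2^2}{x_1x_3^2}\ln\Big|\frac{x_2}{x_1}\Big|-\frac{x_2}{x_1^2}\ln\Big|\frac{x_3}{x_2}\Big|\Big].$$

The three-gluon kernel of Ref. [6], applied to the weight $1/x_1$, gives $d\nu/d\ln\mu^2=a_sC_A(-8\nu/3-\Lambda)$ in the same sector. The logarithms cancel in $I-\nu$, which evolves with $-3C_A$, as both $a_g$ and $\tau$ do.
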